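\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ah}{\mathfrak{h}}
\newcommand{\al}{\mathfrak{l}}
\newcommand{\at}{\mathfrak{t}}
\newcommand{\az}{\mathfrak{z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Hell}{H^1_{\mathrm{ell}}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Langlands duality for nonabelian cohomology]
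{Langlands duality for the nonabelian cohomology of spherical space form groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{nonabelian cohomology, Langlands dual group, spherical space form, twisted conjugation.}
\subjclass[2020]{20J06; 22E15; 22E57; 57K35.}

\begin{abstract}
Let $\Gamma$ be a finite group acting freely and orthogonally on the $3$-sphere, and let $G$ be a connected compact Lie group with Langlands dual $G^\vee$. We prove that $H^1(\Gamma,G)$ and $H^1(\Gamma,G^\vee)$, the sets of conjugacy classes of homomorphisms from $\Gamma$ to $G$ and to $G^\vee$, have the same number of elements. For $\Gamma\subset SU(2)$ this settles a conjecture of Kojima and Tachikawa. We also show that the two spaces of cocycles have the same equivariant Betti numbers. Both results follow from a Fourier transform between the elliptic classes of dual Levi subgroups.
\end{abstract}

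\maketitle

\section{Introduction}

Let $\Gamma$ be a finite group acting trivially on a connected Lie group $G$. A cocycle of $\Gamma$ with values in $G$ is then a homomorphism, so that $Z^1(\Gamma,G)=\Hom(\Gamma,G)$, and the nonabelian cohomology $H^1(\Gamma,G)$ is the set of conjugacy classes of homomorphisms. An and Wang \cite{AW} showed that this set is finite, that its elements are the connected components of $Z^1(\Gamma,G)$, and that it does not change when $G$ is replaced by a maximal compact subgroup. For cyclic groups they also reduced it to the cohomology of a torus, by applying the Lefschetz Fixed Point Theorem to twisted conjugation.

For a noncyclic group there is no such reduction, and even the size of $H^1(\Gamma,G)$ is hard to determine. We are concerned with a symmetry of this number. If $G$ is connected and compact, let $G^\vee$ be the connected compact group with the dual root datum. Guided by the $S$-duality of four-dimensional gauge theory on $S^3/\Gamma$, Kojima and Tachikawa \cite{KT} conjectured that
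$$|H^1(\Gamma,G)|=|H^1(\Gamma,G^\vee)|$$
whenever $\Gamma$ is a finite subgroup of $SU(2)$ and $G$ is simple.

We call $\Gamma$ \emph{spherical} if it is isomorphic to a finite subgroup of $SO(4)$ acting freely on $S^3$. Every finite subgroup of $SU(2)$ is spherical. Our first result proves the conjecture, for a larger class of groups on both sides.

\begin{theorem}\label{count}
Let $\Gamma$ be a spherical group and $G$ a connected compact Lie group. Then $|H^1(\Gamma,G)|=|H^1(\Gamma,G^\vee)|$.
\end{theorem}

The cyclic case is classical (see \cite{Dj}). Kojima and Tachikawa proved their conjecture for the pairs $(SU(n),PU(n))$ and $(Sp(n),SO(2n+1))$, and for $(PSp(n),Spin(2n+1))$ when $\Gamma$ is binary tetrahedral, octahedral or icosahedral. This list does not cover the last pair for binary dihedral groups, nor the simply connected groups of types $\mathrm D_n$, $\mathrm E_6$ and $\mathrm E_7$, and we know of no earlier proof of the whole conjecture. Some hypothesis on $\Gamma$ is necessary: $(\ZZ/2\ZZ)^2$ has four classes in $SU(2)$ and five in $SO(3)$.

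Theorem \ref{count} is the degree zero part of the next statement.

\begin{theorem}\label{equivariant}
Let $\Gamma$ be a spherical group and $G$ a connected compact Lie group. Then there is an isomorphism of graded vector spaces
$$H^*_G(Z^1(\Gamma,G);\CC)\cong H^*_{G^\vee}(Z^1(\Gamma,G^\vee);\CC).$$
\end{theorem}

These results have the same shape as the Langlands duality conjectured for closed $3$-manifolds, in terms of skein modules by Ben-Zvi, Gunningham, Jordan and Safronov (see \cite{Jo}), and in terms of Donaldson--Thomas cohomology in \cite{BDIKP}. We do not compare our spaces with those invariants. Nor do we discuss the refinement of the conjecture in \cite{KT} that keeps track of central twists.

To explain the proof we need one definition. A homomorphism from $\Gamma$ to a connected compact group $L$ is \emph{elliptic} if its centralizer has the same identity component as the center of $L$. Let $\Hell(\Gamma,L)$ be the set of classes of elliptic homomorphisms. The group $\Out(L)=\Out(L^\vee)$ acts on it. For a finite set $X$, write $\CC[X]$ for the space of functions on $X$.

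\begin{theorem}\label{elliptic}
Let $\Gamma$ be a spherical group and $L$ a connected compact Lie group. Then $\CC[\Hell(\Gamma,L)]$ and $\CC[\Hell(\Gamma,L^\vee)]$ are isomorphic representations of $\Out(L)$.
\end{theorem}

Our first step resembles the reduction in \cite{AW} for cyclic groups: we twist the action by a cocycle, and pass to a maximal torus of the group of invariants. For noncyclic $\Gamma$ the cocycle cannot be moved into a torus, but it is elliptic in the centralizer of this one. The twisted conjugacy theorem of \cite{AW} then forces every normal subgroup with cyclic quotient to have abelian invariants in the Lie algebra. This leaves so few elliptic classes that a Fourier transform between them can be written down.

Decomposing by Levi subgroups is standard for Langlands parameters, and the expectation that duality should respect this decomposition is found in \cite{BDIKP}. Our description of the elliptic classes of prism groups is modelled on Langlands' discrete parameters for real groups \cite{La}, and the transform between them is a variant of the Kac--Peterson matrix \cite{KP}. In the classical groups we count with real and quaternionic representations, as is done in \cite{KT}.

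Section 2 fixes notation and expresses $H^1(\Gamma,G)$ through elliptic classes. Section 3 proves Theorem \ref{elliptic} for prism groups, by an argument that is uniform in $L$. All other spherical groups have cyclic abelianization. For these, Section 4 reduces the theorem to the existence of one matrix for each irreducible root system, and Section 5 constructs the matrices, going through the types. Theorems \ref{count} and \ref{equivariant} are deduced in Section 6.

\section{Preliminaries on nonabelian cohomology and dual groups}

Put $\e(t)=e^{2\pi it}$. Let $L$ be a connected compact Lie group with Lie algebra $\al$, maximal torus $T$, Weyl group $W$, and a fixed set of simple roots. Let $\Lambda\subset\at$ be the kernel of $\exp:\at\to T$, and $\Lambda^*\subset\at^*$ the dual lattice. We normalize the roots to lie in $\Lambda^*$, so the coroots lie in $\Lambda$. The half sums of the positive roots and coroots are $\rho$ and $\rho^\vee$.

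Write $\at=\az\oplus\at_s$, where $\az$ is the center of $\al$ and $\at_s$ is spanned by the coroots. The components of $x\in\at$ are $x_\az$ and $x_s$. Let $\Lambda_\az$ be the projection of $\Lambda$ to $\az$. It is the lattice dual to $\Lambda^*\cap\az^*$.

The group $L^\vee$ is obtained by exchanging $(\at,\Lambda)$ with $(\at^*,\Lambda^*)$ and roots with coroots. Objects attached to $L^\vee$ will usually carry a prime. We identify $\Out(L)$ with the automorphism group of the based root datum. It acts on $\at$ and $\at^*$, fixes $\rho$ and $\rho^\vee$, and equals $\Out(L^\vee)$.

Given a homomorphism $\varphi:\Gamma\to L$, we let $\Gamma$ act on $\al$ through $\mathrm{Ad}\circ\varphi$. Thus $\varphi$ is elliptic exactly when $\al^\Gamma=\az$.

\begin{fact}[\cite{AW}, Theorems 1.1, 1.2 and Lemma 4.1]\label{F:AW}
Let $\Gamma$ be a finite group and $G$ a connected Lie group.\\
(i) $Z^1(\Gamma,G)$ has finitely many connected components, and they are the cohomology classes.\\
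(ii) If $K$ is a maximal compact subgroup of $G$, then $H^1(\Gamma,K)\to H^1(\Gamma,G)$ is bijective.\\
(iii) If $\sigma$ is an automorphism of a connected compact semisimple group $H$, and $S$ is a maximal torus of $H_0^\sigma$, then every element of $H$ has the form $gs\sigma(g)^{-1}$ with $g\in H$ and $s\in S$.
\end{fact}

Let $2T$, $2O$, $2I$ be the binary tetrahedral, octahedral and icosahedral groups, $Q_8$ the quaternion group, and $C_r$ the cyclic group of order $r$.

\begin{fact}[see \cite{Mi} and \cite{Or}, Chapter 6]\label{F:list}
Every spherical group is isomorphic to one of the following:\\
(a) a cyclic group;\\
(b) a prism group $\langle a,b\mid bab^{-1}=a^{-1},\ b^{2m}=a^n\rangle$, where $m,n$ are coprime positive integers;\\
(c) $Q_8\rtimes C_r$, where $r$ is an odd multiple of $3$ and a generator of $C_r$ acts by an automorphism of order $3$;\\
(d) $2O\times C_m$, where $m$ is prime to $6$;\\
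(e) $2I\times C_m$, where $m$ is prime to $30$.
\end{fact}

For spherical $\Gamma$, Poincar\'e duality gives $H_2(\Gamma,\ZZ)=H_2(S^3/\Gamma,\ZZ)=0$. In particular, every projective unitary representation of $\Gamma$ lifts to a unitary one.

The following consequence of twisted conjugacy is our main tool for finding elliptic classes. It rests on the existence of fixed vectors for automorphisms of semisimple Lie algebras, which goes back to \cite{BM}.

\begin{lemma}\label{L:abelian}
Let $\varphi:\Gamma\to L$ be elliptic, and let $\Gamma_0$ be a normal subgroup of $\Gamma$ with cyclic quotient. Then $\al^{\Gamma_0}$ is abelian.
\end{lemma}

\begin{proof}
Let $\ah$ be the derived algebra of $\al^{\Gamma_0}$, and $H$ the corresponding connected compact semisimple subgroup. A generator of $\Gamma/\Gamma_0$ induces an automorphism $\sigma$ of $H$, and $\ah^\sigma\subset\az\cap[\al,\al]=0$. By Fact \ref{F:AW}(iii), every $h\in H$ equals $g\sigma(g)^{-1}$ for some $g$. So $\Inn(h)\sigma=\Inn(g)\sigma\Inn(g)^{-1}$ has no nonzero fixed vector in $\ah$. For suitable $h$ this automorphism preserves a maximal torus and a set of simple roots of $H$, and then it fixes the sum of the positive coroots. Hence $\ah=0$.
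\end{proof}

Now let $G$ be connected and compact, with Weyl group $W_G$. For a set $J$ of simple roots, let $L_J$ be the Levi subgroup with simple roots $J$, let $S_J$ be the identity component of its center, and put $N_J=\{w\in W_G\mid wJ=J\}$. Recall that $L_J=Z_G(S_J)$ and $N_G(L_J)/L_J\cong N_J$. The centralizer of any torus in $G$ is conjugate to some $L_J$, with $J$ unique up to $W_G$. Let $\mathcal J$ be a set of representatives of the sets $J$ up to $W_G$.

\begin{proposition}\label{P:Levi}
For every finite group $\Gamma$, the inclusions $L_J\subset G$ induce a bijection
$$\coprod_{J\in\mathcal J}\Hell(\Gamma,L_J)/N_J\longrightarrow H^1(\Gamma,G).$$
If $\varphi:\Gamma\to L_J$ is elliptic and $C$ is its centralizer in $G$, then $S_J$ is a maximal torus of $C_0$, and the image of $N_C(S_J)$ in $N_J$ is the stabilizer of the class of $\varphi$.
\end{proposition}

\begin{proof}
Let $\varphi:\Gamma\to G$ have centralizer $C$. Choose a maximal torus $S$ of $C_0$ and put $L=Z_G(S)$. Then $\varphi(\Gamma)\subset L$, and
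$$S\subset Z(L)_0\subset(C\cap L)_0=S.$$
So $\varphi$ is elliptic in $L$, and the map is surjective.

Conversely, if $\varphi$ is elliptic in $L_J$, then $Z_C(S_J)_0=(C\cap L_J)_0=S_J$, so $S_J$ is a maximal torus of $C_0$. Suppose that an elliptic $\varphi_1:\Gamma\to L_{J_1}$ is conjugate to $\varphi$ in $G$, where $J,J_1\in\mathcal J$. Since maximal tori of $C_0$ are conjugate, the conjugating element may be chosen to carry $S_{J_1}$ to $S_J$. Then $J_1=J$ and this element normalizes $L_J$. This proves injectivity.

Finally, $g\in N_G(L_J)=N_G(S_J)$ fixes the class of $\varphi$ in $L_J$ if and only if $gL_J$ meets $C$.
\end{proof}

\section{Nonabelian cohomology of prism groups}

In this section $\Gamma$ is a group of type (b). The binary dihedral groups are those with $m=1$.

\begin{theorem}\label{T:prism}
Theorem \ref{elliptic} holds for prism groups.
\end{theorem}

We first describe the elliptic classes by points of a lattice. For $p=(x,y)\in\at\times\az$, put
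$$\lambda(p)=2x_\az,\qquad \xi(p)=nx-2my.$$
The map $(\lambda,\xi):\at\times\az\to\az\times\at$ is a linear isomorphism. Let $E$ be the inverse image of $(\Lambda\cap\az)\times\Lambda$, and put
$$R=\Lambda\times\Lambda_\az,\qquad\delta=(m\rho^\vee/n,0),\qquad \widetilde W=R\rtimes W.$$
The group $\widetilde W$ acts affinely on $\at\times\az$. We call $(x,y)$ \emph{regular} if $\alpha(x)\notin\ZZ$ for every root $\alpha$.

Suppose that some $w\in W$ acts as $-1$ on $\at_s$. Then $2\mu_\az=\mu+w\mu\in\Lambda$ for all $\mu\in\Lambda$. Therefore $2\Lambda_\az\subset\Lambda$, and $R$ is a sublattice of finite index in $E$. Since $u\rho^\vee-\rho^\vee\in\Lambda$ for $u\in W$, the coset $E+\delta$ is stable under $\widetilde W$.

\begin{lemma}\label{L:param}
If no element of $W$ acts as $-1$ on $\at_s$, then $\Hell(\Gamma,L)$ is empty. Otherwise $\Hell(\Gamma,L)$ is in $\Out(L)$-equivariant bijection with the set of $\widetilde W$-orbits of regular points of $E+\delta$.
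\end{lemma}

\begin{proof}
The element $a^n$ commutes with $b$ and is inverted by $b$, so $a^{2n}=1$. The subgroup $\Gamma_0=\langle a,b^2\rangle$ has index $2$. It is a quotient of $\ZZ^2/\langle(n,-m),(2n,0)\rangle$, and so it is cyclic.

Let $\varphi$ be elliptic. After a conjugation we have $\varphi(\Gamma_0)\subset T$, and Lemma \ref{L:abelian} gives $\al^{\Gamma_0}=\at$. So $\varphi(b)$ normalizes $T$. It represents an element $w\in W$ with $w^2=1$ and $\at^w=\az$, that is, $w=-1$ on $\at_s$. This proves the first assertion.

Assume that such a $w$ exists, and put $T_s=\exp\at_s$. Let $\dot w$ be the image of a Weyl element of $SU(2)$ under a principal homomorphism $SU(2)\to L$ whose diagonal circle is tangent to $\rho^\vee$. Then $\dot w$ represents $w$, lies in the derived group of $L$, and satisfies $\dot w^2=\exp\rho^\vee$. This square is central in $L$. The representatives of $w$ in the derived group form the coset $T_s\dot w$. They are all conjugate under $T_s$, because $t\dot wt^{-1}=t^2\dot w$ for $t\in T_s$. Hence we may assume that
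\begin{equation}\label{E:param}
\varphi(a)=\exp x,\qquad\varphi(b)=\exp(y)\dot w,\qquad p=(x,y)\in\at\times\az.
\end{equation}

For elements of this form, the first relation of $\Gamma$ says that $x+wx=\lambda(p)$ lies in $\Lambda$. As $\varphi(b)^2=\exp(2y+\rho^\vee)$, the second says that $\xi(p)\in m\rho^\vee+\Lambda$. Together they mean that $p\in E+\delta$. Since $\varphi(b)^2$ is central, $\al^{\Gamma_0}=\at$ holds exactly when $p$ is regular, and then $\al^\Gamma=\at^w=\az$.

An element conjugating one elliptic homomorphism \eqref{E:param} to another normalizes $T$, which is the connected centralizer of the image of $a$ in both cases. Up to conjugation by $T$, the homomorphism is determined by $\exp x$ and the coset $\exp(y)T_s$, that is, by $p$ modulo $R$. An automorphism $v$ of $L$ preserving $T$ also preserves $T_s\dot w$, so it replaces $(x,y)$ by $(vx,vy)$. Applying this to $N_L(T)$ and to representatives of $\Out(L)$ finishes the proof.
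\end{proof}

The hypothesis on $W$ is the same for $L$ and $L^\vee$, so we assume it from now on. Let $U$ be the space of functions $f:E+\delta\to\CC$ such that
$$f(x+\mu,y+\nu)=\e(\ip\mu\rho)f(x,y)\qquad\text{for all }(\mu,\nu)\in R.$$
The character $\mu\mapsto\e(\ip\mu\rho)$ of $\Lambda$ takes the values $\pm1$ and is invariant under $W$. Thus $W\rtimes\Out(L)$ acts on $U$. Let $U^-$ be the subspace on which $W$ acts by the determinant.

\begin{lemma}\label{L:anti}
$U^-\cong\CC[\Hell(\Gamma,L)]$ as representations of $\Out(L)$.
\end{lemma}

\begin{proof}
The hyperplanes $\alpha(x)=l$, where $\alpha$ is a root and $l\in\ZZ$, cut $\at\times\az$ into alcoves, and $\widetilde W$ permutes these transitively. Let $\mathcal A$ be the alcove on which $0<\alpha(x)<1$ for all $\alpha>0$. For $g\in\widetilde W$, let $\sgn(g)$ be $1$ or $-1$ according as an even or odd number of hyperplanes separate $\mathcal A$ from $g\mathcal A$. This is a character of $\widetilde W$. It equals the determinant on $W$. On $(\mu,\nu)\in R$ it equals $(-1)^{\sum_{\alpha>0}|\alpha(\mu)|}=\e(\ip\mu\rho)$.

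So $U^-$ consists of the functions with $f(gp)=\sgn(g)f(p)$ for all $g\in\widetilde W$. A point that is not regular is fixed by an affine reflection, which has sign $-1$, so $f$ vanishes there. The stabilizer $\Omega$ of $\mathcal A$ lies in the kernel of $\sgn$. Hence restriction identifies $U^-$ with the space of functions on $(\mathcal A\cap(E+\delta))/\Omega$. Since $\Out(L)$ preserves $\mathcal A$, the claim follows from Lemma \ref{L:param}.
\end{proof}

Choose integers $k,j$ with $km-jn=1$. If $m$ is odd, we take $k$ odd. This is automatic when $n$ is even, and when $n$ is odd we may replace $(k,j)$ by $(k+n,j+m)$. For $p=(x,y)\in\at\times\az$ and $p'=(x',y')\in\at^*\times\az^*$, define
$$B(p,p')=kn\ip x{x'}-2km\ip x{y'}-2km\ip y{x'}+4jm\ip y{y'}.$$
This form is invariant under $W\rtimes\Out(L)$, and it is symmetric in the roles of $L$ and $L^\vee$. Using $km=jn+1$, it can be rewritten as
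\begin{equation}\label{E:B}
B(p,p')=\ip{kx-2jy}{\xi(p')}-\ip y{\lambda(p')}.
\end{equation}

\begin{lemma}\label{L:perfect}
$B$ induces a perfect pairing $E/R\times E'/R'\to\RR/\ZZ$.
\end{lemma}

\begin{proof}
As $p'$ runs through $E'$, the pair $(\lambda(p'),\xi(p'))$ runs through $(\Lambda^*\cap\az^*)\times\Lambda^*$. By \eqref{E:B}, we have $B(p,E')\subset\ZZ$ if and only if $y\in\Lambda_\az$ and $kx-2jy\in\Lambda$. Since $2\Lambda_\az\subset\Lambda$, this holds for $p\in R$.

Conversely, suppose it holds for $p\in E$. Then $2y\in\Lambda$, so both $kx$ and $nx=\xi(p)+2my$ lie in $\Lambda$. As $k$ and $n$ are coprime, $x\in\Lambda$ and $p\in R$. The same argument applies with the two sides exchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:prism}]
By Lemma \ref{L:anti}, it suffices to find an isomorphism $U\to U'$ commuting with $W\rtimes\Out(L)$.

Let $m$ be odd. For $r=(\mu,\nu)\in R$ and $p'\in E'+\delta'$, formula \eqref{E:B} gives
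$$B(r,p')\equiv km\ip\mu\rho\equiv\ip\mu\rho\pmod\ZZ,$$
because $km$ is odd. So for $f\in U$ the sum
$$\widehat f(p')=\sum_{p\in(E+\delta)/R}f(p)\,\e(B(p,p')),\qquad p'\in E'+\delta',$$
does not depend on the choice of representatives. The same congruence with the sides exchanged shows that $\widehat f\in U'$. In terms of representatives, the matrix of $f\mapsto\widehat f$ is the character table of $E/R$, with rows and columns multiplied by nonzero numbers. It is therefore invertible. The transform is equivariant because $B$ is invariant.

Let $m$ be even. Then $n$ is odd and $\delta\in E$. The function $p\mapsto\e(\ip{\xi(p)}\rho)$ on $E$ takes the values $\pm1$, belongs to $U$, and is invariant under $W\rtimes\Out(L)$. Multiplication by it identifies $U$ with $\CC[E/R]$. In the same way $U'\cong\CC[E'/R']$, and the Fourier transform given by Lemma \ref{L:perfect} is the required isomorphism.
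\end{proof}

\section{Nonabelian cohomology of groups with cyclic abelianization}

In this section $\Gamma$ is a finite group with $H_2(\Gamma,\ZZ)=0$ and with cyclic abelianization of order $M$. This includes the types (a), (c), (d) and (e). Fix a surjection $\chi:\Gamma\to\ZZ/M\ZZ$ and put
$$\widetilde\Gamma=\{(\gamma,l)\in\Gamma\times\ZZ\mid\chi(\gamma)\equiv l\bmod M\},\qquad c=(1,M),\qquad\kappa(\gamma,l)=l.$$
Then $\widetilde\Gamma$ is a central extension of $\Gamma$ by $\langle c\rangle$, and $\kappa:\widetilde\Gamma\to\ZZ$ is its abelianization. For an abelian group $\Pi$ with trivial action we have $H^2(\Gamma,\Pi)=\mathrm{Ext}(\ZZ/M\ZZ,\Pi)$. So every central extension of $\Gamma$ by $\Pi$ is a pushout of $\widetilde\Gamma$. We obtain the following lifting property.

\begin{itemize}
\item[($*$)] If $\widetilde L\to L$ is a central extension with kernel $\Pi$, every homomorphism $\Gamma\to L$ lifts to a homomorphism $\widetilde\Gamma\to\widetilde L$. Two lifts differ by $\pi^\kappa$ for some $\pi\in\Pi$.
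\end{itemize}

Let $K$ be a simply connected compact semisimple group, and write its center $Z$ additively. Let $Y=Y(K)$ be the set of $K$-conjugacy classes of homomorphisms $\eta:\widetilde\Gamma\to K$ that have finite centralizer and satisfy $\eta(c)\in Z$. Put $d(\eta)=\eta(c)$. The group $Z$ acts on $Y$ by $z\cdot\eta=z^\kappa\eta$, and
$$d(z\cdot\eta)=Mz+d(\eta).$$
By ($*$) we have $Y/Z=\Hell(\Gamma,K/Z)$. In particular $Y$ is finite. The elements with $d(\eta)=0$ are the classes of elliptic homomorphisms $\Gamma\to K$.

Let $K'$ be the simply connected group with the dual root system, with center $Z'$, and put $Y'=Y(K')$. The group $Z$ is the coweight lattice of $K$ modulo the coroot lattice, and $Z'$ is the weight lattice modulo the root lattice. So there is a perfect pairing $\ip{\ }{\ }:Z\times Z'\to\RR/\ZZ$.

A \emph{duality matrix} for $K$ is an invertible matrix $D=(D(\eta,\eta'))$, indexed by $Y\times Y'$, which is invariant under $\Out(K)=\Out(K')$ and satisfies
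\begin{equation}\label{E:D}
\begin{aligned}
D(z\cdot\eta,\eta')&=\e(\ip z{d(\eta')})\,D(\eta,\eta'),\\
D(\eta,z'\cdot\eta')&=\e(\ip{d(\eta)}{z'})\,D(\eta,\eta')
\end{aligned}
\end{equation}
for all $z\in Z$ and $z'\in Z'$. If $Y$ and $Y'$ are both empty, the empty matrix is allowed. The transpose of a duality matrix for $K$ is a duality matrix for $K'$.

\begin{theorem}\label{T:glue}
Suppose that every simple simply connected compact group has a duality matrix. Then the conclusion of Theorem \ref{elliptic} holds for $\Gamma$ and every connected compact Lie group $L$.
\end{theorem}

\begin{proof}
Write the universal cover of $L$ as $K\times\az$. Fix one duality matrix for each isomorphism type of simple factor. The set $Y(K)$ is the product of the corresponding sets for the factors, and the tensor product of the chosen matrices is a duality matrix $D$ for $K$.

For $\mu\in\Lambda$, let $\bar\mu\in Z$ be the class of $\mu_s$. The kernel of $K\times\az\to L$ is
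$$\Pi=\{(\bar\mu,\mu_\az)\mid\mu\in\Lambda\}\subset Z\times\az.$$
Since $\Lambda$ and $\Lambda^*$ are dual lattices, $\Pi$ and $\Pi'\subset Z'\times\az^*$ are the annihilators of each other under the pairing $\ip z{z'}+\ip x{x'}$ with values in $\RR/\ZZ$.

A homomorphism $\widetilde\Gamma\to K\times\az$ has the form $(\eta,\kappa x/M)$ with $x\in\az$. It covers a homomorphism $\Gamma\to L$ exactly when $(\eta(c),x)\in\Pi$. So ($*$) gives an $\Out(L)$-equivariant identification $\Hell(\Gamma,L)=X/\Lambda$, where
$$X=\{(\eta,x)\in Y\times\az\mid(d(\eta),x)\in\Pi\},\qquad\mu\cdot(\eta,x)=(\bar\mu\cdot\eta,\,x+M\mu_\az).$$
Likewise $\Hell(\Gamma,L^\vee)=X'/\Lambda^*$, and $X'\subset Y'\times\Lambda^*_\az$.

Put $\Lambda_0=\Lambda\cap\az$. Its dual lattice is $\Lambda^*_\az$. For fixed $\eta$, the elements $x$ with $(\eta,x)\in X$ lie in one coset of $\Lambda_0$, so $X/\Lambda_0$ is finite. Given a $\Lambda$-invariant function $f$ on $X$, define a function on $Y'\times\Lambda^*_\az$ by
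$$\widehat f(\eta',x')=\sum_{(\eta,x)\in X/\Lambda_0}f(\eta,x)\,D(\eta,\eta')\,\e(\ip x{x'}/M).$$

Substituting $\mu\cdot(\eta,x)$ for $(\eta,x)$ and using \eqref{E:D}, we find
$$\widehat f(\eta',x')=\e\bigl(\ip{\bar\mu}{d(\eta')}+\ip{\mu_\az}{x'}\bigr)\widehat f(\eta',x')\qquad\text{for all }\mu\in\Lambda.$$
Hence $\widehat f$ is supported on $X'$. Acting on $(\eta',x')$ by $\mu'\in\Lambda^*$ multiplies each summand by $\e(\ip{d(\eta)}{\bar\mu'}+\ip x{\mu'_\az})$, which is $1$. Hence $\widehat f$ is $\Lambda^*$-invariant. We have obtained an $\Out(L)$-equivariant linear map $\CC[X/\Lambda]\to\CC[X'/\Lambda^*]$.

Suppose that $\widehat f=0$. Since $D$ is invertible, for each $\eta$ we get
$$\sum_{x\bmod M\Lambda_0}f(\eta,x)\,\e(\ip x{x'}/M)=0\qquad\text{for all }x'\in\Lambda^*_\az.$$
The functions $x\mapsto\e(\ip x{x'}/M)$ are all the characters of the torus $\az/M\Lambda_0$, so $f=0$. Thus our map is injective. The transpose of $D$ gives an injection in the other direction, so the map is an isomorphism.
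\end{proof}

Most duality matrices come from the following construction. Call a class in $\Hell(\Gamma,K/Z)$ \emph{neutral} if it lifts to a homomorphism $\Gamma\to K$, and the lift is unique up to conjugacy. If $|Z|$ is prime to $M$, then multiplication by $M$ is bijective on $Z$, so every class is neutral.

\begin{lemma}\label{L:neutral}
Let $K$ be simple, and suppose that all classes in $\Hell(\Gamma,K/Z)$ and in $\Hell(\Gamma,K'/Z')$ are neutral. If $K$ has type $\mathrm B_n$ or $\mathrm C_n$ with $n\geq3$, suppose also that these two sets have the same size. Then $K$ has a duality matrix.
\end{lemma}

\begin{proof}
There is an $\Out(K)$-equivariant bijection $\beta$ between the two sets. In the simply laced case it comes from identifying each root with its coroot. In the other cases $\Out(K)$ is trivial and the two sets have the same size, by hypothesis or because $K'\cong K$.

For a class $\varphi$, let $\eta_\varphi$ be the unique element of $Y$ above $\varphi$ with $d(\eta_\varphi)=0$. Its stabilizer in $Z$ is $Z[M]=\{z\mid Mz=0\}$. Define
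$$D(z\cdot\eta_\varphi,\,z'\cdot\eta_{\varphi'})=\begin{cases}\e(M\ip z{z'})&\text{if }\varphi'=\beta(\varphi),\\0&\text{otherwise.}\end{cases}$$
This matrix is well defined, is invariant under $\Out(K)$, and satisfies \eqref{E:D}. It is invertible because $M\ip z{z'}$ is a perfect pairing between $Z/Z[M]$ and $Z'/Z'[M]$.
\end{proof}

\section{Nonabelian cohomology of cyclic and polyhedral groups}

We now verify the hypothesis of Theorem \ref{T:glue}.

\begin{theorem}\label{T:matrices}
If $\Gamma$ is of type (a), (c), (d) or (e), then every simple simply connected compact group $K$ has a duality matrix.
\end{theorem}

We use two groups of standard facts. Irreducible representations are mostly named by their dimensions, and juxtaposition means tensor product.

\begin{fact}[see \cite{Sp}, Chapter 4]\label{F:irreps}
The irreducible complex representations of the binary polyhedral groups are as follows.\\
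(i) For $2T$: the representations $\mathbf1,\omega,\bar\omega,\mathbf3$, on which $-1$ acts trivially, and $\mathbf2,\mathbf2\omega,\mathbf2\bar\omega$. Here $\omega$ is a character of order $3$. The self-dual ones are $\mathbf1$ and $\mathbf3$, which are real, and $\mathbf2$, which is quaternionic.\\
(ii) For $2O$: the real representations $\mathbf1,\ep,\theta,\mathbf3,\mathbf3\ep$, and the quaternionic representations $\mathbf2,\mathbf2\ep,\mathbf4$. Here $\ep$ is the character of order $2$, $\theta$ is the two-dimensional representation of the quotient $S_3$, and $\mathbf3=\Sym^2\mathbf2$. We have $\theta\ep\cong\theta$, $\mathbf4\ep\cong\mathbf4$, $\det\theta=\ep$, and $\bigwedge^2\mathbf4\cong\mathbf1+\theta+\mathbf3\ep$.\\
(iii) For $2I$: real representations of dimensions $1,3,3,4,5$, and quaternionic ones of dimensions $2,2,4,6$.
\end{fact}

\begin{fact}[see \cite{He}, Chapter X, and \cite{Bo}, \S5]\label{F:orders}
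(i) An involutive automorphism of a compact Lie algebra $\ah$ has trace at least $-\mathrm{rank}\,\ah$.\\
(ii) In a connected compact semisimple group, the group of components of the centralizer of an element embeds in the fundamental group.\\
(iii) In the adjoint group of type $\mathrm E_6$, the centralizer of an involution has Lie algebra $\mathfrak{so}(10)\oplus\RR$ or $\mathfrak{su}(6)\oplus\mathfrak{su}(2)$.\\
(iv) In the adjoint group of type $\mathrm E_7$, the centralizer of an involution has Lie algebra $\mathfrak{su}(8)$, $\mathfrak{so}(12)\oplus\mathfrak{su}(2)$ or $\mathfrak e_6\oplus\RR$. The centralizer of an element of order $3$ has dimension $43$, $49$, $67$ or $79$.
\end{fact}

\begin{lemma}\label{L:E}
The set $Y(K)$ is empty if $\Gamma$ is of type (c) and $K$ is of type $\mathrm E_6$, and also if $\Gamma$ is of type (d) and $K$ is of type $\mathrm E_7$.
\end{lemma}

\begin{proof}
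Let $\varphi:\Gamma\to K/Z$ be a homomorphism, and let $\g$ be the Lie algebra of $K$. The commutator subgroup $\Gamma_0$ of $\Gamma$ is $Q_8$ in the first case and $2T$ in the second. By Lemma \ref{L:abelian}, it is enough to show that $\g^{\Gamma_0}$ is not abelian. This is certainly so if its dimension exceeds the rank of $\g$.

Put $z=\varphi(-1)$. Let $H$ be the identity component of the centralizer of $z$, with Lie algebra $\ah=\g^z$. By Fact \ref{F:orders}(ii), $\varphi(\Gamma_0)\subset H$ in both cases, since $Q_8$ has no quotient of order $3$ and $2T$ has none of order $2$. The action of $\Gamma_0$ on $\ah$ factors through $\Gamma_0/\{\pm1\}$, and $\g^{\Gamma_0}=\ah^{\Gamma_0}$.

Consider $\mathrm E_6$. Averaging the character of $\ah$ over $Q_8/\{\pm1\}$ and using Fact \ref{F:orders}(i), we get
$$\dim\ah^{Q_8}\geq(\dim\ah-18)/4.$$
This exceeds $6$ if $\ah=\g$ or $\ah=\mathfrak{so}(10)\oplus\RR$. In the remaining case, the action on $\mathfrak{su}(6)$ comes from a six-dimensional representation of $Q_8$ on which $-1$ is a scalar. The irreducible representations with a given central character have total dimension $4$ or $2$. So one of them occurs at least twice, and $\mathfrak{su}(6)^{Q_8}$ is not abelian.

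Consider $\mathrm E_7$, and suppose first that $z=1$. An element of order $3$ with centralizer of dimension $f$ has trace $(3f-133)/2\geq-2$ on $\g$. Averaging over $2T/\{\pm1\}=A_4$ gives
$$\dim\g^{2T}\geq(133-3\cdot7-8\cdot2)/12=8>7.$$
If $z\neq1$, there are three possibilities.

If $\ah=\mathfrak{su}(8)$, we argue as for $\mathfrak{su}(6)$. The irreducible representations of $2T$ with a given central character have total dimension $6<8$.

If $\ah=\mathfrak{so}(12)\oplus\mathfrak{su}(2)$, the homomorphism $2T\to PSO(12)$ lifts to $SO(12)$, because $H^2(2T,\ZZ/2\ZZ)=0$. The element $-1$ acts as $\pm1$. If it acts as $1$, the centralizer in $O(12)$ is $O(p)\times U(q)\times O(r)$ with $p+2q+3r=12$. An abelian Lie algebra would require $p,r\leq2$ and $q\leq1$, which is impossible. If it acts as $-1$, the centralizer is $Sp(p)\times U(q)$ with $4p+4q=12$, and again its Lie algebra is not abelian.

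Finally, $\ah=\mathfrak e_6\oplus\RR$ cannot occur. Since $-1$ is a commutator in $2T$, the involution $z$ would be a central element of $[H,H]$, whose center has order $1$ or $3$.
\end{proof}

In the classical types, elliptic classes are described by Schur's lemma. The set $\Hell(\Gamma,PU(n))$ consists of the irreducible representations of dimension $n$, up to twisting by characters.

A homomorphism from $\Gamma$ to $PSp(n)$ or $PSO(n)$ lifts to a unitary representation $V$ with a nondegenerate skew or symmetric form, which $\Gamma$ multiplies by a character $\psi$. Twisting $V$ changes $\psi$ by a square. The centralizer in the isometry group of the form is a product of unitary, symplectic and orthogonal groups, acting on multiplicity spaces. It is finite exactly when all these factors are $O(1)$. So ellipticity means that
\begin{itemize}
\item[($**$)] $V$ is a sum of pairwise nonisomorphic irreducible representations, each having a nondegenerate $\psi$-valued form of the same symmetry as that of $V$.
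\end{itemize}
When $\psi=1$, two such representations are conjugate in the full isometry group if and only if they are isomorphic.

\begin{lemma}\label{L:octa}
Let $\Gamma=2O\times C_m$ be of type (d), and let $K$ be of classical type.\\
(i) In type $\mathrm A_1$, $Y=\{\eta_+,\eta_-,\eta_1\}$. The center exchanges $\eta_+$ and $\eta_-$ and fixes $\eta_1$. We have $d(\eta_\pm)=0$ and $d(\eta_1)\neq0$.\\
(ii) In type $\mathrm C_3$, $Y=\{\eta_+,\eta_-\}$. The center exchanges the two elements, and $d(\eta_\pm)=0$.\\
(iii) In type $\mathrm B_3$, $Y=\{\eta_0,\eta_1\}$. The center acts trivially, $d(\eta_0)=0$ and $d(\eta_1)\neq0$.\\
(iv) In all other classical types every elliptic class of $K/Z$ is neutral. There is exactly one class in each of the types $\mathrm B_4$ and $\mathrm C_4$, and there is none in types $\mathrm B_n$ and $\mathrm C_n$ for $n\geq5$.
\end{lemma}

\begin{proof}
Here $M=2m$ with $m$ odd. The character $\ep=(-1)^\kappa$ is the only character of $\Gamma$ of order $2$, and it is not a square. An involution in $Z$ acts on $Y$ by twisting with $\ep$. In ($**$) we may assume that $\psi\in\{1,\ep\}$, and then $C_m$ acts trivially on $V$. By Fact \ref{F:irreps}(ii), the only irreducible representations with an $\ep$-valued form are $\theta$, where it is skew, and $\mathbf4$, where it is symmetric.

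\emph{Type $\mathrm A$.} The group $PU(2)$ has two elliptic classes. One has the two lifts $\mathbf2$ and $\mathbf2\ep$ to $SU(2)$. The other is given by $\theta$. It has no lift to $SU(2)$, since $\det\theta$ is not a square, and $\theta\ep\cong\theta$. This proves (i). In type $\mathrm A_2$ the order of $Z$ is prime to $M$. In type $\mathrm A_3$ there is one class, whose lifts $\mathbf4$ and $\mathbf4\ep$ are conjugate. There are no irreducible representations of higher dimension.

\emph{Type $\mathrm C_n$, $n\geq2$.} By ($**$) we must have $\psi=1$, and $V$ is one of
$$\mathbf2+\mathbf2\ep,\quad\mathbf4;\qquad\mathbf2+\mathbf4,\quad\mathbf2\ep+\mathbf4;\qquad\mathbf2+\mathbf2\ep+\mathbf4.$$
Twisting by $\ep$ exchanges the two representations of dimension $6$ and fixes the others. This proves (ii) and the assertions about $\mathrm C_n$ in (iv). It also covers $\mathrm B_2=\mathrm C_2$.

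\emph{Types $\mathrm B_n$, $n\geq3$, and $\mathrm D_n$, $n\geq4$.} Again $\psi=1$. So $V$ is a subsum of $\mathbf1+\ep+\theta+\mathbf3+\mathbf3\ep$ of dimension at least $7$ and of determinant $1$. The whole sum has dimension $10$ and determinant $\ep$.

Let $x=w_1(\ep)\in H^1(\Gamma,\mathbb F_2)$. Then $x^2\neq0$, because $\ep$ is not a square. We compute total Stiefel--Whitney classes modulo degree $3$. We have $w(\mathbf3)=1$, since $\mathbf3$ lifts to $Spin(3)$, and hence $w(\mathbf3\ep)=(1+x)^3$. We also have $w(\theta)=1+x$, as one sees by restricting from $S_3$ to a Sylow $2$-subgroup. The complete list is therefore as follows.
$$\begin{array}{c|c|c|c}
\text{type}&V&w(V)&w_2(V)\\\hline
\mathrm B_3&\ep+\mathbf3+\mathbf3\ep&(1+x)^4&0\\
\mathrm B_3&\mathbf1+\ep+\theta+\mathbf3&(1+x)^2&x^2\\
\mathrm D_4&\mathbf1+\ep+\mathbf3+\mathbf3\ep&(1+x)^4&0\\
\mathrm D_4&\theta+\mathbf3+\mathbf3\ep&(1+x)^4&0\\
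\mathrm B_4&\mathbf1+\theta+\mathbf3+\mathbf3\ep&(1+x)^4&0
\end{array}$$
All of these lift to $Spin(V)$, except the second.

Each $V$ in the list contains an even-dimensional subrepresentation $F$ of determinant $\ep$, namely $\theta$ or $\mathbf3+\mathbf3\ep$. Let $v\in Spin(V)$ be the Clifford product of an orthonormal basis of $F$. For any lift $\eta:\widetilde\Gamma\to Spin(V)$ we have $\eta(\gamma)v\eta(\gamma)^{-1}=\ep(\gamma)v$. So conjugation by $v$ carries $\eta$ to its twist by $-1\in Spin(V)$. This proves (iii), and settles type $\mathrm B_4$.

In type $\mathrm D_4$ we also have $V\ep\cong V$. The isomorphism may be taken in $SO(8)$, after changing its sign on the summand $\mathbf3$ if necessary. So the stabilizer of $\eta$ in $Z$ contains $-1$ and maps onto the center of $SO(8)$. It is therefore all of $Z$, and these classes are neutral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:matrices}]
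\emph{Type (a).} By Lemma \ref{L:abelian} with $\Gamma_0=1$, both $Y$ and $Y'$ are empty.

\emph{Type (c).} Here $M=r$ is odd, so all classes are neutral unless $K$ has type $\mathrm A_{n-1}$ with $n\geq3$, or type $\mathrm E_6$. In type $\mathrm E_6$ there are no classes, by Lemma \ref{L:E}. By Clifford theory, every irreducible representation of $\Gamma$ is a twist of one of the representations $\mathbf1,\mathbf2,\mathbf3$ of its quotient $2T$. So there are no classes for $n\geq4$, and one for $n=3$. The lifts of the latter to $SU(3)$ are $\mathbf3$, $\mathbf3\omega$ and $\mathbf3\bar\omega$. They are isomorphic, so the class is neutral.

The kernel of $\Gamma\to2T$ is central of odd order, so a self-dual irreducible representation of $\Gamma$ factors through $2T$. By ($**$) and Fact \ref{F:irreps}(i), there are no classes in types $\mathrm B_n$ and $\mathrm C_n$ for $n\geq3$. Thus Lemma \ref{L:neutral} applies to every $K$.

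\emph{Type (e).} Here $M=m$ is prime to $30$. So $|Z|$ is prime to $M$, except possibly in type $\mathrm A_{n-1}$ with $n\geq7$, where there are no classes. All classes are therefore neutral.

By ($**$) and Fact \ref{F:irreps}(iii), the number of classes in type $\mathrm B_n$ is the coefficient of $t^{2n+1}$ in
$$(1+t)(1+t^3)^2(1+t^4)(1+t^5),$$
and the number in type $\mathrm C_n$ is the coefficient of $t^{2n}$ in
$$(1+t^2)^2(1+t^4)(1+t^6).$$
These numbers agree, because the odd part of $(1+t)(1+t^5)(1+t^3)^2$ is
$$(t+t^5)(1+t^6)+2t^3(1+t^6)=t(1+t^2)^2(1+t^6).$$
Again Lemma \ref{L:neutral} applies to every $K$.

\emph{Type (d).} In types $\mathrm G_2$, $\mathrm F_4$, $\mathrm E_6$ and $\mathrm E_8$, the order of $Z$ is prime to $M$. In type $\mathrm E_7$ there are no classes, by Lemma \ref{L:E}. Together with Lemma \ref{L:octa}(iv), this shows that Lemma \ref{L:neutral} applies except in types $\mathrm A_1$, $\mathrm B_3$ and $\mathrm C_3$. In these types $\Out(K)$ is trivial, and $Z$ and $Z'$ have order $2$. With the elements of $Y$ ordered as in Lemma \ref{L:octa}, take
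$$D=\begin{pmatrix}1&1&1\\1&1&-1\\1&-1&0\end{pmatrix}\ \text{ for }\mathrm A_1,\qquad D=\begin{pmatrix}1&1\\1&-1\end{pmatrix}\ \text{ for }\mathrm B_3\text{ and }\mathrm C_3.$$
Both matrices are invertible, and \eqref{E:D} is read off from parts (i)--(iii) of that lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{elliptic}]
By Fact \ref{F:list}, it suffices to combine Theorem \ref{T:prism} with Theorems \ref{T:glue} and \ref{T:matrices}.
\end{proof}

\section{Spaces of cocycles of dual groups}

We return to a connected compact group $G$ and keep the notation of Proposition \ref{P:Levi}. The bijection between simple roots and simple coroots identifies the sets $\mathcal J$ and the groups $N_J$ for $G$ and for $G^\vee$. The Levi subgroup of $G^\vee$ attached to $J$ is $L_J^\vee$, and $N_J$ acts on both sides through the same homomorphism to $\Out(L_J)$. Let $\az_J$ be the Lie algebra of $S_J$.

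\begin{theorem}\label{T:rank}
Let $\Gamma$ be spherical and let $J\in\mathcal J$. The number of classes in $H^1(\Gamma,G)$ whose centralizer has a maximal torus conjugate to $S_J$ equals the corresponding number for $G^\vee$.
\end{theorem}

\begin{proof}
By Proposition \ref{P:Levi}, the first number is the dimension of $\CC[\Hell(\Gamma,L_J)]^{N_J}$, and the second is the dimension of $\CC[\Hell(\Gamma,L_J^\vee)]^{N_J}$. They are equal by Theorem \ref{elliptic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Sum the equalities of Theorem \ref{T:rank} over $J\in\mathcal J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equivariant}]
By Fact \ref{F:AW}(i), $Z^1(\Gamma,G)$ is a finite disjoint union of open orbits $G/C$, one for each class. If $S$ is a maximal torus of $C_0$, then Borel's theorem gives
$$H^*_G(G/C;\CC)=H^*(BC;\CC)=H^*(BS;\CC)^{N_C(S)}.$$
Together with both parts of Proposition \ref{P:Levi}, this yields
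$$H^*_G(Z^1(\Gamma,G);\CC)\cong\bigoplus_{J\in\mathcal J}\Bigl(\CC[\Hell(\Gamma,L_J)]\otimes_\RR\Sym(\az_J^*)\Bigr)^{N_J},$$
where $\az_J^*$ is placed in degree $2$. The same formula holds for $G^\vee$, with $L_J^\vee$ and $\az_J$ in place of $L_J$ and $\az_J^*$. As real representations of the finite group $N_J$, the spaces $\az_J$ and $\az_J^*$ are isomorphic. Theorem \ref{elliptic} now identifies the two sums term by term.
\end{proof}

\begin{corollary}
Let $\Gamma$ be a spherical group, and let $\mathbf G$ be a connected complex reductive group with Langlands dual $\mathbf G^\vee$. Then $|H^1(\Gamma,\mathbf G)|=|H^1(\Gamma,\mathbf G^\vee)|$.
\end{corollary}

\begin{proof}
The maximal compact subgroups of $\mathbf G$ and $\mathbf G^\vee$ are dual to each other. Apply Fact \ref{F:AW}(ii) and Theorem \ref{count}.
\end{proof}

\begin{remark}
By Perelman's theorem, the fundamental group of a closed $3$-manifold is spherical whenever it is finite. So Theorem \ref{count} says that such a manifold carries as many isomorphism classes of flat $G$-bundles as of flat $G^\vee$-bundles.
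\end{remark}

\end{document}
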